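\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}[1]{(\ref{#1})}
\newcommand{\pl}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gr}{\operatorname{grad}}
\newcommand{\Frad}{F^{\rm rad}}
\newcommand{\Wst}{W_{\rm st}}
\newcommand{\phist}{\phi^{\rm st}}
\newcommand{\floc}{f^{\rm loc}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Energy Radiation of Charged Particles in Stationary Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let a point charge in a globally hyperbolic stationary spacetime start from
rest, move for a finite time, and come to rest again. When the metric is a
static conformal multiple of the Minkowski metric, Parrott showed that the
radiated energy is the Larmor integral of the apparent acceleration. We show
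that whenever space is noncompact, the radiated energy lies between two
positive multiples of the Larmor integral of the optical metric. The multiples
are uniform over motions of bounded duration, range and speed. In particular,
the charge radiates if and only if it moves. No asymptotic, decay or
nontrapping hypothesis is made. The ratio of the two energies tends to one for
brief motions, and it is identically one only if the metric is locally of
Parrott's form. We also prove an energy balance for the DeWitt/Brehme/Hobbs
force without the hypotheses of Quinn and Wald. It contains a topological term
which their hypotheses exclude.
\end{abstract}

\section{Energy radiation in a stationary spacetime is comparable to the
Larmor integral.}

Let $(M,g)$ be a connected, oriented, globally hyperbolic spacetime with a
complete timelike Killing field $K$.%
\footnote{The dimension is four, and metrics and worldlines are $C^\infty$. We
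use Gaussian units and the sign conventions of \cite{qw}, so the signature is
$(-,+,+,+)$, opposite to that of \cite{parrott}. The letter $C$ denotes
constants which may change from line to line, but which do not depend on the
charge or on the particular admissible trip.}
Moving a spacelike Cauchy surface $\Sigma$ along $K$ gives
$M=\RR\times\Sigma$ with $K=\pl_t$. By the energy of an electromagnetic field
we mean the conserved quantity associated with $K$. Neither this energy nor
Maxwell's equations change when $g$ is multiplied by a positive
time-independent function, which is the observation behind \cite{parrott}. It
is therefore natural to measure accelerations with the optical metric
\begin{equation}
\label{optical}
\tilde g:=g/|g(K,K)|=-(dt+\theta)^2+h ,
\end{equation}
where $\theta$ is a 1-form and $h$ a Riemannian metric on $\Sigma$.

A {\em trip} is a timelike worldline $Z(t)=(t,z(t))$ with $z(t)=x_-$ for
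$t\le0$ and $z(t)=x_+$ for $t\ge T$. Let $\tilde\tau,\tilde u,\tilde a$ be its
proper time, four-velocity and acceleration for $\tilde g$, and let
$\gamma:=-\tilde g(\tilde u,K)$. For a charge $q\ne0$ the Larmor integral is
\begin{equation}
\label{larmor}
L:=\frac23q^2\int\tilde a^2\,\gamma\,d\tilde\tau .
\end{equation}
The orbits of $K$ are geodesics of $\tilde g$, so $L=0$ exactly when the
charge never moves.

Before the trip, the field $F$ is a stationary solution $F_-$ for a charge at
rest at $x_-$. Any such solution is allowed. We show in Section 2 that after
the trip there is a unique splitting
\begin{equation}
\label{split}
F=F_++\Frad \qquad (t>T).
\end{equation}
Here $F_+$ is stationary, while $\Frad$ is source-free, has finite energy, and
is orthogonal in the energy inner product to all stationary source-free fields
of finite energy. The field $\Frad$ depends only on the trip. Its energy $W$ is
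the {\em radiated energy}. Appendix 2 shows that $W$ is the energy which
crosses distant surfaces, together with the energy left in bound oscillating
modes if the spacetime has any.

Fix a compact set $Q\subset\Sigma$ and numbers $T>0$, $\gamma_0>1$. Call a trip
{\em admissible} if it takes place during $[0,T]$, stays in $Q$, and has
$\gamma\le\gamma_0$. No bound is placed on its acceleration.

\begin{description}
\item[Result 1:] If $\Sigma$ is not compact, there is a constant $c>0$ such
that every admissible trip satisfies
\begin{equation}
\label{main}
c\,L\;\le\;W\;\le\;c^{-1}L .
\end{equation}
In particular, $W>0$ for every trip in which the charge moves at all.

\item[Result 2:] There are $T_0$ and $C$, depending on $Q$ and $\gamma_0$, such
that admissible trips with $T\le T_0$ satisfy
\begin{equation}
\label{brief}
|W-L|\le C\,T L .
\end{equation}
If $K$ is hypersurface orthogonal, then more precisely
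\begin{equation}
\label{ricci}
W=L-\frac13q^2\int\tilde R_{\alpha\beta}\tilde u^\alpha\tilde u^\beta\,
\gamma\,d\tilde\tau+O(q^2\ell^2),
\end{equation}
where $\tilde R_{\alpha\beta}$ is the Ricci tensor of $\tilde g$ and $\ell$ is
the $h$-length of the path. If $W=L$ for all trips, then $\tilde g$ is flat and
$K$ is parallel for $\tilde g$. In that case $g$ is locally a static conformal
multiple of the Minkowski metric.

\item[Result 3:] For every trip, the work done against the DeWitt/Brehme/Hobbs
force $f$ of the metric $g$ is
\begin{equation}
\label{balance}
\int f_\alpha K^\alpha\,d\tau=W+\Wst,\qquad
\Wst:=-\frac q2\int_z\left(E^R_-+E^R_+\right).
\end{equation}
The $E^R_\pm$ are closed 1-forms on $\Sigma$, the regularized electric fields
of $F_\pm$ defined in Section 3. Given $F_-$, the term $\Wst$ depends only on
$x_+$ and the homology class of the path. It vanishes for a closed path
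homologous to zero.
\end{description}

These results apply, for example, outside a Schwarzschild black hole, and in
the spacetime of a rotating star without an ergoregion. Caustics, trapped light
rays and tails are all permitted.

Parrott \cite{parrott} obtained $W=L$ when $\tilde g$ is the Minkowski metric.
He concluded that radiation there is governed by acceleration relative to the
static frame, and left the general static case open. Result 1 extends that
conclusion, for motions from rest to rest, and Result 2 shows that the equality
cannot be extended. Exact formulas are also known for the Rindler frame
\cite{kf,hirayama}. The account \cite{rindler} remarks on the lack of a
rigorous extension of these to other spacetimes.

Parrott also asked whether Killing energy is compatible with the force derived
in \cite{db,hobbs}. Sonego \cite{sonego} found how that force behaves under
conformal changes. Quinn and Wald \cite{qw} then equated the net work with the
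energy reaching infinity. They assumed asymptotic flatness, a decay hypothesis
for source-free fields, and a fall-off property of stationary fields. Their
theorem gives no lower bound on the energy. Result 3 uses none of these
assumptions. Its proof rests on the old idea that a time-symmetric interaction
does no net work \cite{dirac,qw}, applied to the singular field of Detweiler
and Whiting \cite{dw}, as Harte \cite{harte} did for extended charges.

The argument closest to our lower bound is that of Qiu, Xu and Zhao \cite{qxz}.
They use a Volterra inequality to recover a moving acoustic source stably from
four receivers, assuming that the Green function there has a single smooth wave
front. We also proceed forward in time, but we obtain the wave front from the
causal structure, and we estimate the acceleration by the energy alone.

We prove the three results in reverse order.

\section{The late-time field splits into a stationary part and radiation.}

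Write $F=B+E\wedge dt$ and $*F=D-H\wedge dt$, where $E,H$ are 1-forms and $D,B$
are 2-forms on $\Sigma$. Each of the pairs $(D,B)$ and $(E,H)$ determines $F$,
and we identify $F$ with the first. Put
\[
\la F,F'\ra:=\frac1{4\pi}\int_\Sigma (E\wedge D'+H\wedge B'),
\]
\[
\M F:=(dH,-dE),\qquad \dv F:=\frac1{4\pi}(dD,dB).
\]
The bracket is an inner product, and $\frac12\|F\|^2$ is the energy. Maxwell's
equations for the trip are
\begin{equation}
\label{maxwell}
\pl_tF=\M F-J,\qquad \dv F=(q\delta_{z(t)},0),
\end{equation}
where $\la J(t),F'\ra=qE'(\dot z(t))$. For a pair $p=(p_1,p_2)$ of functions or
distributions, let $\gr p$ be the field with $(E,H)=(dp_1,dp_2)$. Then
$\M\gr=0$ and $\dv\M=0$. Also $\la\gr p,F\ra=-\int p\cdot\dv F$ when one factor
is smooth and one has compact support.

We use three standard facts.

First, $\pl_tF=\M F$ is a symmetric hyperbolic system which propagates no
faster than light. By global hyperbolicity, compactly supported data remain
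compactly supported. Hence $\M$ is essentially skew-adjoint on $C_c^\infty$
\cite{chernoff}. Let $P$ be the orthogonal projection onto the closure of its
range, so that $1-P$ projects onto its kernel. The kernel is the orthogonal sum
of the closure of $\gr C_c^\infty$ and the {\em harmonic} fields, meaning those
of finite energy with $\M F=0$ and $\dv F=0$.

Second, the pair $(\M,\dv)$ is elliptic. Indeed, if a covector $k\ne0$ has zero
wedge product with $E,H,D,B$, then the energy density vanishes. So a field is
smooth if $\M F$ and $\dv F$ are, with the usual interior estimates. The
operator $\dv\gr$ is elliptic too.

Third, let $G^+$ and $G^-$ be the retarded and advanced Green operators for the
Lorenz gauge potential. They are transposes of each other. Call a kernel
{\em null} if its wave front set contains only pairs of nonzero null covectors.
Then $G^+-G^-$ is null \cite{dh,sv}. The wave front set of a current on a
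timelike worldline contains only spacelike covectors. Therefore a null kernel
sends any compactly supported piece of such a current to a smooth field, which
depends smoothly on any parameters in the worldline. It can also be paired with
two such pieces, in either order (\cite{hormander}, Section 8.2).

Let $j$ be the four-current of the trip, and $j_x$ that of a charge at rest at
$x$. Subscripts $\pm$ will stand for $x_\pm$. The change in the field is
\[
\phi:=F-F_-=dG^+(j-j_-)=-\int_{-\infty}^te^{(t-s)\M}J(s)\,ds .
\]
It has compact support at each time. The current $\pl_tj$ has compact support
in spacetime, so $\pl_t\phi=d(G^+-G^-)\pl_tj$ is smooth for $t>T$.

Apply a parametrix of $\dv\gr$ to $(q\delta_x,0)$, and take the gradient of the
result. This gives a field $\kappa_x$, the gradient of a distribution supported
in a small ball about $x$, with
\[
\dv\kappa_x=(q\delta_x,0)+r_x .
\]
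The error $r_x$ is smooth and depends smoothly on $x$. For $t>T$ put
\[
\xi:=\phi-\kappa_++\kappa_- .
\]
Both $\M\xi=\pl_t\phi$ and $\dv\xi=r_--r_+$ are smooth. Hence
$\xi(t)\in C_c^\infty$, and $\pl_t\xi=\M\xi$. Now define
\begin{equation}
\label{defrad}
\Frad:=P\xi,\qquad \phist:=\kappa_+-\kappa_-+(1-P)\xi,\qquad
F_+:=F_-+\phist .
\end{equation}
The field $\phist$ is independent of $t$. The field $\Frad$ is smooth, because
$\dv P\xi=0$ and $\M P\xi=\M\xi$, and it extends to all times as a source-free
solution. This proves \re{split}. The splitting is unique, since the difference
of two candidates for $\Frad$ would be harmonic and orthogonal to itself. It
follows that $\Frad$ is linear in $J$, and that $W$ is the same for $g$ and
$\tilde g$.

For a smooth 2-form $\Psi$ with electric part $E_\Psi$, the work done against
its Lorentz force during the trip is
\[
w(\Psi):=-q\int E_\Psi(\dot z)\,dt .
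\]
If $\pl_t\Psi=\M\Psi$, then \re{maxwell} gives
$\frac d{dt}\la\phi,\Psi\ra=-qE_\Psi(\dot z)$. Thus
\begin{equation}
\label{recip}
\la\phi(t),\Psi(t)\ra=w(\Psi)\qquad(t>T).
\end{equation}
Take $\Psi=\Frad$. It has zero divergence, so it pairs to zero with
$\kappa_\pm$, and
\begin{equation}
\label{twoW}
w(\Frad)=\la\xi,P\xi\ra=2W .
\end{equation}
In the same way, for a harmonic field $\zeta$,
\begin{equation}
\label{period}
\la\xi,\zeta\ra=-q\int_zE_\zeta .
\end{equation}
The form $E_\zeta$ is closed, and the component of $\xi$ along gradients is
fixed by $\dv\xi=r_--r_+$. So $\phist$ depends only on the endpoints and the
homology class of the path.

\section{The DeWitt/Brehme/Hobbs force accounts for the radiated energy.}

Near the diagonal of $M\times M$ the Green functions have the Hadamard form
\[
G^\pm=U\delta_\pm(\sigma)+V\Theta_\pm(-\sigma).
\]
Here $\sigma$ is the world function, $U$ is a positive multiple of parallel
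transport, and $V$ is smooth. We may take $V$ symmetric and invariant under
time translation.%
\footnote{One smooth $V$ serves for both signs, because $G^+$ and $G^-$ have
the same Hadamard coefficients. Restrict it to $t'=0$, extend it by
translation, and symmetrize. This changes nothing at causally related pairs. We
do not need $V$ to solve a wave equation at spacelike separation.}
Let $\chi$ be a symmetric, translation invariant, properly supported cutoff,
equal to 1 near the diagonal and supported where this form holds. Following
\cite{dw}, put
\[
G^S:=\tfrac12\chi\,[\,U\delta(\sigma)-V\Theta(\sigma)\,],\qquad
G^R:=G^+-G^S .
\]
The kernel $G^S$ is symmetric, so the transpose of $G^R$ is $G^{R*}=G^--G^S$.
Moreover $G^R$ is null. Near the diagonal it equals
$\frac12(G^+-G^-)+\frac12V$, and elsewhere $G^+$ and $G^S$ are separately null.

The field $dG^Sj_x$ solves Maxwell's equations with source $j_x$, up to an
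error which is smooth and depends smoothly on $x$. To see this near a given
event, cut off $j_x$ smoothly at much earlier and later times. Replacing $G^S$
by $G^+$ then makes only a smooth change. The resulting potential solves the
wave equation. Its divergence is the retarded scalar field of a source on
remote parts of the worldline, and so is smooth near the event.

By ellipticity, the stationary fields
\[
F^R_\pm:=F_\pm-dG^Sj_\pm,\qquad \nu_x:=\kappa_x-dG^Sj_x
\]
are therefore smooth, and $\nu_x$ depends smoothly on $x$. The $F^R_\pm$ are
closed and stationary, so their electric parts $E^R_\pm$ are closed. The
regular field of the trip,
\[
F^R:=F-dG^Sj=F^R_-+dG^R(j-j_-),
\]
is smooth as well.

The DeWitt/Brehme/Hobbs force, including the force of any ambient field, is
$f_\alpha=qF^R_{\alpha\beta}u^\beta$. This is the theorem of \cite{dw}; see
also \cite{ppv}, Section 18. Explicitly, let $b$ be a cutoff on the worldline,
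of small support and equal to 1 near proper time $\tau$. Then at that time
\begin{align}
\label{dbh}
q\,\bigl(dG^R(bj)\bigr)_{\alpha\beta}u^\beta
&=\floc_\alpha+2q^2u^\beta\int_{-\infty}^\tau
b\,\nabla_{[\alpha}V_{\beta]\mu'}u^{\mu'}\,d\tau' ,\\
\nonumber
\floc_\alpha&:=\frac23q^2\Bigl(\frac{Da_\alpha}{d\tau}-a^2u_\alpha\Bigr)
+\frac13q^2\bigl(R_{\alpha\beta}u^\beta+u_\alpha R(u,u)\bigr).
\end{align}
The remainder of $F^R$ contains the older part of the tail. Writing the force
through $F^R$ avoids assuming that the tail integral converges at $-\infty$.
The left side of \re{balance} is $w(F^R)$.

Now $\phi-\Frad-\phist$ solves Maxwell's equations with source $j-j_+$ and
vanishes for $t>T$. So it equals $dG^-(j-j_+)$. Subtracting the singular fields
gives
\begin{equation}
\label{inout}
dG^R(j-j_-)=\Frad+\Delta+dG^{R*}(j-j_+),
\end{equation}
where
\begin{equation}
\label{Delta}
\Delta:=F^R_+-F^R_-=\nu_+-\nu_-+(1-P)\xi .
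\end{equation}

Let $(j,A):=q\int_ZA$ denote the pairing of currents with potentials. Cartan's
formula gives $w(dA)=-(\pl_tj,A)$ for compactly supported $A$. Both sides
involve only a compact part of the worldline, so this holds for all smooth $A$.
Since $G^{R*}$ commutes with $\pl_t$ and $\pl_tj_\pm=0$,
\begin{align*}
\bigl(\pl_tj,\,G^R(j-j_-)\bigr)
&=\bigl(j-j_-,\,\pl_tG^{R*}(j-j_+)\bigr)\\
&=-\bigl(\pl_tj,\,G^{R*}(j-j_+)\bigr).
\end{align*}
There are no boundary terms: $j-j_-$ vanishes at early times, and
$G^{R*}(j-j_+)$ vanishes near the worldline at late times. Thus the first and
last fields in \re{inout} do opposite amounts of work. Applying $w$ to
\re{inout} and using \re{twoW}, we get
\begin{equation}
\label{core}
w\bigl(dG^R(j-j_-)\bigr)=W+\tfrac12w(\Delta).
\end{equation}
Adding $w(F^R_-)$ gives \re{balance}. The stated dependence of $\Wst$ on the
path follows from the end of Section 2.

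For a closed path, $\Delta$ is the harmonic field $\eta:=(1-P)\xi$, and
\re{period} gives $w(\eta)=\|\eta\|^2$. Hence
\begin{equation}
\label{loop}
\Wst=-q\oint_zE^R_-+\frac12\|\eta\|^2 .
\end{equation}
If the path is homologous to zero, both terms vanish. This proves Result 3.

Notice that \re{core}, with the last expression in \re{Delta}, makes no
reference to $F_-$. It is all that we use below.

\section{Brief trips radiate as in Minkowski space, and long trips are sums of
brief ones.}

In this section and the next we work with the optical metric and drop the
tildes. Let $\ddot z$ be the acceleration of the spatial path for $h$, and put
\[
I(s):=\int_{-\infty}^s|\ddot z|^2\,dt,\qquad I[z]:=I(\infty).
\]
The admissible velocities at a point are given by
$|\dot z|\le v_0(1+\theta(\dot z))$ for some $v_0<1$. Since $\Sigma$ is
spacelike, $|\theta|<1$, and they form a compact convex set containing 0.

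The acceleration $a$ is affine in $\ddot z$, with injective linear part, and it
vanishes when $\dot z=\ddot z=0$. So
\[
|a|\le C(|\ddot z|+|\dot z|),\qquad |\ddot z|\le C(|a|+|\dot z|).
\]
Using $|\dot z(s)|\le\int_0^s|\ddot z|\,dt$ and Gronwall's inequality, we find
\begin{equation}
\label{LI}
\sup_{t\le s}|\dot z|^2\le T\,I(s),\qquad C^{-1}L\le q^2I[z]\le CL .
\end{equation}
This constant can be kept fixed as $T$ decreases.

Suppose now that $T$ is small. We estimate the two work terms in \re{core}.

First we show that $w(\Delta)=O(q^2\ell^2)$. Take a ball $O$ about $x_-$, of
fixed radius, containing the path and the supports of $\kappa_\pm$. Let $\zeta$
be a smooth element of the kernel of $\M$; such elements are dense in the
kernel. On $O$ we have $\zeta=\gr p$, with $p$ of mean zero. By \re{recip},
\[
\la\xi,\zeta\ra=-q\,[\,p_1(x_+)-p_1(x_-)\,]-\la\kappa_+-\kappa_-,\gr p\ra
=\int(r_+-r_-)\cdot p .
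\]
Poincar\'e's inequality bounds this by $C|q|\ell\,\|\zeta\|$. Hence
$\|(1-P)\xi\|\le C|q|\ell$. This field is annihilated by $\M$ and has
divergence $r_--r_+$, so interior estimates give a pointwise bound of the same
order near the path. Also $\nu_+-\nu_-=O(q\ell)$ there. By \re{Delta},
$w(\Delta)=O(q^2\ell^2)$.

Next, fix a small $\delta$, and a cutoff $b(t)$ which equals 1 for
$|t|\le\delta$ and vanishes for $|t|\ge2\delta$. Take $T_0$ much smaller than
$\delta$. The kernel $G^R$ vanishes when the source lies in the chronological
future of the field point. So near the moving part of the worldline,
\[
G^R(j-j_-)=G^R(bj)-G^R(bj_-).
\]
By \re{dbh}, the force of this field is $\floc+q\,\mathcal F_z(\cdot,u)$, where
the 2-form $\mathcal F_z$ is the tail integral minus $dG^R(bj_-)$.

This 2-form is built from smooth kernels, and the tail integrand is affine in
the velocity. It therefore differs by $O(q\ell)$ from its value $\mathcal F_0$
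for a charge which remains at $x_-$. For that charge $j=j_-$, and the whole
force is zero. Hence $q\mathcal F_0(K,\cdot)$ equals the local force on a
charge at rest, which is $\frac13q^2\varrho$ with
\[
\varrho_\alpha:=R_{\alpha\beta}K^\beta+K_\alpha R(K,K).
\]
It follows that
$w(\mathcal F_z)=\frac13q^2\int\varrho(u)\,d\tau+O(q^2\ell^2)$.

Insert these estimates in \re{core}, and integrate the term $K\cdot Da/d\tau$
by parts. The result is
\begin{align}
\nonumber
W=L&-\frac23q^2\int a\cdot\nabla_uK\,d\tau\\
\label{expand}
&+\frac13q^2\int\bigl[R(u,K)-\gamma R(u,u)+\varrho(u)\bigr]\,d\tau
+O(q^2\ell^2).
\end{align}
Write $u=\gamma(K+v)$ with $v$ orthogonal to $K$. The terms of orders zero and
one in $v$ cancel in the square bracket, which is thus $O(|\dot z|^2)$. Since
$\nabla_KK=0$, we have $\nabla_uK=O(|\dot z|)$. By \re{LI},
$q^2\int|\dot z|^2dt\le CT^2L$ and $q^2\ell^2\le CT^3L$. The Schwarz inequality
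now gives \re{brief}.

If the unit Killing field $K$ is hypersurface orthogonal, it is parallel. Then
$R(K,\cdot)=0$, and \re{expand} reduces to \re{ricci}.

Suppose that $W=L$ for all trips. In normal coordinates for $h$ at any point
$x$, take $z(t)=\lambda T\,y(t/T)$, where $y(0)=0$ and $y'$ is supported in
$[0,1]$. Let $\Omega$ be the skew map $v\mapsto\nabla_vK$ on $K^\perp$ at $x$.
Divide \re{expand} by $\lambda^2$, let $T\to0$, and then let $\lambda\to0$.
This gives
\[
\int_0^1h(y'',\Omega y')\,ds=0 .
\]
The curve $y'$ is an arbitrary loop based at 0, and the integral is twice the
flux of the 2-form $\Omega$ through it, up to sign. So $\Omega=0$ at every
point, and $K$ is parallel. Now divide \re{ricci} by $\lambda^2T$ and take the
same limits. We get $\int{\rm Ric}_h(y',y')\,ds=0$ for all $y$. Thus $h$ is
Ricci flat, and in three dimensions this makes it flat. This proves Result 2.

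To treat long trips we need a way of stopping a motion. Given $\eps>0$, fix a
smooth function $\vartheta$ with $0\le\vartheta'\le1$, such that
$\vartheta(t)=t$ for $t\le0$ and $\vartheta'(t)=0$ for $t\ge\eps$. The path
\[
z^s(t):=z\bigl(s+\vartheta(t-s)\bigr)
\]
follows $z$ until time $s$ and is at rest after $s+\eps$. It stays in $Q$, and
its velocities are admissible by convexity. Its acceleration is
$\vartheta'^2\ddot z+\vartheta''\dot z$, so \re{LI} gives
\begin{equation}
\label{stop}
I[z^s]\le C_\eps\,I(s+\eps).
\end{equation}

Take $3\eps\le T_0$. The path $z^{-\eps}$ is at rest, and $z^{N\eps}=z$ once
$N\eps\ge T$. Therefore
\[
J[z]=\sum_{k=-1}^{N-1}\bigl(J[z^{(k+1)\eps}]-J[z^{k\eps}]\bigr).
\]
The two paths in the $k$th term agree before time $k\eps$. Compose both with
$t\mapsto k\eps-\vartheta(k\eps-t)$. This gives them a common smooth start from
rest, and leaves the difference of their currents unchanged.

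Thus $J[z]$ is a signed sum of the currents of $2N+2$ trips. Each lasts at most
$T_0$, and each has $I\le C\,I[z]$ by the calculation which gave \re{stop}.
Since $\Frad$ is linear in $J$, the triangle inequality and \re{brief} give
\begin{equation}
\label{upper}
W\le Cq^2I[z].
\end{equation}
By \re{LI}, this is the upper bound in \re{main}.

\section{The first signal to reach a distant point cannot be cancelled.}

The difficulty with a lower bound is that waves emitted at different times may
interfere. We therefore look at the part of each wave which travels by the
fastest route to a distant point. Nothing emitted later can overtake it, and
whatever was emitted earlier can be estimated by induction.

Let $X$ be the compact set of points $x$ with $(T+1,x)\in J^+(\{0\}\times Q)$.
Outside $X$, the field $\phi$ vanishes for $t\le T+1$. At later times it
therefore equals $\Frad(t)-\Frad(T+1)$ there. Hence for every admissible trip,
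\begin{equation}
\label{far}
\|\phi(t)\|^2_{\Sigma\setminus X}\le8W\qquad\mbox{for all }t .
\end{equation}

Fix $x\in Q$ and put $p=(0,x)$. Since $\Sigma$ is not compact, we can choose
$x_1\notin X$. The orbit of $K$ over $x_1$ eventually enters $I^+(p)$, because
$x_1$ can be reached from $x$ by slow motion. So the orbit crosses
$\pl J^+(p)$, at a point which is joined to $p$ by an achronal null geodesic.
Let $y$ be a slightly earlier point of this geodesic, still lying over
$\Sigma\setminus X$. Appendix 1 shows that for $(y',p')$ near $(y,p)$,
\begin{equation}
\label{first}
G^+(y',p')=U\delta(\sigma)+V\Theta(-\sigma).
\end{equation}
Here $\sigma$ and $U$ are defined by the geodesics near the chosen one, $V$ is
smooth, and $y'\notin J^+(p')$ where $\sigma>0$.

We now use \re{first} near a time $s\in[0,T]$ at which $z(s)$ is close to $x$,
translating $p$ and $y$ by $s$. Let $\sigma'$ be the differential of $\sigma$
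in its second argument. Along admissible worldlines near $p$, the derivative
$\dot\sigma=\sigma'(\dot Z)$ is bounded above and below by positive constants.
So we can choose a small $\delta$, then a neighborhood $\Y$ of $y$ lying over
$\Sigma\setminus X$, and then a neighborhood $Q_x$ of $x$, with the following
property. If $z(s)\in Q_x$ and $y'\in\Y$, then \re{first} applies at $Z(t)$ for
$|t-s|\le\delta$, and $\sigma(y',Z(t))$ has exactly one zero $t_r$ in this
interval, with $|t_r-s|<\delta/2$. No later point of the worldline lies in
$J^-(y')$.

The part of the worldline after time $s-\delta$ therefore produces in $\Y$ the
potential
\[
A[z]=q\,\frac{U\dot Z}{\dot\sigma}\Big|_{t_r}
+q\int_{s-\delta}^{t_r}V\dot Z\,dt .
\]
Since $dt_r=-d\sigma/\dot\sigma$, its field is
\begin{equation}
\label{lw}
dA[z]=q\,\Lambda\ddot z(t_r)+q\,\Phi+q\int_{s-\delta}^{t_r}(dV)\dot Z\,dt .
\end{equation}
The coefficients $\Lambda$ and $\Phi$ are smooth functions of $y'$, $Z(t_r)$
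and $\dot z(t_r)$. For a vector $n$ tangent to $\Sigma$,
\[
\Lambda n=-\frac{d\sigma}{\dot\sigma^2}\wedge
U\Bigl(n-\frac{\sigma'(n)}{\dot\sigma}\,\dot Z\Bigr).
\]

If $n\ne0$, then $\Lambda n$ can vanish only when the direction of emission
lies in the plane of $n$ and $\dot Z$. That plane contains just two null
directions. Choose a cutoff $0\le\beta\le1$ supported in $\Y$, with
$\beta(y)>0$. The light cone of $p$ meets the set $\beta>0$ in an open family
of directions. Hence the quadratic form
\begin{equation}
\label{form}
n\mapsto\int\beta\,|\Lambda n|^2\,\dot\sigma\,
\delta\bigl(\sigma(y',p')\bigr)\,dy'
\end{equation}
is positive definite for $p'=p$ and every admissible velocity. By compactness
it is uniformly positive for $p'$ near $p$. We shrink $Q_x$ so that its closure
lies in the interior of this range, and in the interior of the previous $Q_x$.

Let $\eps$ be small, and compare $z$ with the admissible trip
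$\hat z:=z^{s-\eps}$. Hats will mark the quantities belonging to $\hat z$. The
two trips agree before time $s-\eps$, so on $\Y$
\[
\phi-\hat\phi=dA[z]-dA[\hat z].
\]
Put $m:=\sup_{t\le s+\eps}|\dot z|$, and consider the points of $\Y$ with
$s\le t_r\le s+\eps$. Up to time $s+\eps$ the two paths are within $4\eps m$ of
each other, and so $|t_r-\hat t_r|\le C\eps m$. The velocity of $\hat z$ never
exceeds $m$. Consequently the last two terms of \re{lw} differ for the two
trips by at most $C|q|m$, and
\[
|q|\,|\Lambda\ddot z(t_r)|\le|\phi-\hat\phi|
+C|q|\,\bigl(\,|\ddot{\hat z}(\hat t_r)|+m\bigr).
\]

Square this, multiply by $\beta$, and integrate over the points considered.
They fill a volume of at most $C\eps$. On the left, slice by the level sets of
$t_r$ and use \re{form}. On the right, use \re{far} for both trips, and slice
by $\hat t_r$ in the acceleration term. We obtain
\begin{equation}
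\label{step}
q^2\bigl(I(s+\eps)-I(s)\bigr)\le
C_1\bigl(W+\hat W+q^2I[\hat z]+q^2\eps\,m^2\bigr),
\end{equation}
with $C_1$ independent of $\eps$. Finitely many of the sets $Q_x$ cover $Q$. So
one constant $C_1$ serves for all admissible trips, all $s\in[0,T]$, and all
sufficiently small $\eps$.

By \re{LI}, $m^2\le T\,I(s+\eps)$. Fix $\eps$ with $C_1\eps T\le\frac12$, so
that the last term of \re{step} can be absorbed on the left. By \re{upper} and
\re{stop},
\[
\hat W+q^2I[\hat z]\le C_\eps\,q^2I(s).
\]
Therefore
\[
q^2I(s+\eps)\le C\bigl(W+q^2I(s)\bigr).
\]
Start from $I(0)=0$ and iterate until $s$ passes $T$. This gives
$q^2I[z]\le CW$, which by \re{LI} completes the proof of Result 1.

\section{What the method does and does not give.}

The lower bound is false for compact space. In the Einstein universe over the
unit 3-sphere, the frequencies of source-free fields are integers, so
$e^{2\pi\M}=1$. Let $y\not\equiv0$ be supported in $[0,1]$, and in normal
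coordinates take
\[
z(t)=\lambda\,[\,y(t)-y(t-2\pi)\,].
\]
The definition \re{defrad} of $\Frad$ needs no $F_-$ and still applies. It
gives $\Frad=\Psi_\lambda+\Psi_{-\lambda}$, where $\Psi_\lambda$ is the
radiation of the single excursion $\lambda y$. This depends smoothly on
$\lambda$, and $\Psi_0=0$. Hence $W=O(\lambda^4)$, whereas $L$ is of exact
order $\lambda^2$.

The last term of \re{loop} really occurs. Let $\Sigma$ be $\RR^3$ with a handle
attached, let $h$ be Euclidean outside a compact set, and take $g=-dt^2+h$.
There is a closed, compactly supported 1-form with period 1 around the handle.
Regard it as an electric field and remove its component along gradients. What
remains is a harmonic field with the same period, an instance of the
source-free flux of Misner and Wheeler \cite{mw} (see also \cite{krasnikov}).

By \re{period}, a round trip through the handle has $\eta\ne0$. If $F_-$ has a
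global electric potential, the first term of \re{loop} is zero. The work done
then exceeds $W$ by $\frac12\|\eta\|^2$, although the charge is back where it
began. Far away, the harmonic field is an ordinary static multipole field, and
it does not decay in time. Thus the decay hypothesis of \cite{qw}, conjectured
there for all of their spacetimes in which $K$ is everywhere timelike, needs a
topological restriction. The example is not claimed to satisfy an energy
condition, but none is imposed in \cite{qw}.

Our results have several limitations. The worldline is prescribed, and its
field does not act on the metric. Ergoregions are excluded. The constant in
\re{main} depends on $T$, and the proof gives no useful numerical value for it.
Result 3 concerns the whole trip and does not say at what moment the energy is
supplied, so it leaves untouched the objections to ``borrowed'' energy raised
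in \cite{parrott}.

Finally, we have not shown that bound oscillating modes are absent in any
particular class of spacetimes. They cannot, however, hide the motion. In
Section 5, $W$ enters only through \re{far}, and $X$ may be enlarged at will.
So the same proof gives $L\le C_X\sup_t\|\phi(t)\|^2_{\Sigma\setminus X}$ for
every compact $X$.

\section{Appendix 1.}

This appendix proves \re{first}. Let $\mu$ be the null geodesic segment from
$p$ to $y$. It continues achronally beyond $y$. Hence it contains no point
conjugate to $p$, and it is the only causal curve from $p$ to $y$
(\cite{oneill}, Chapter 10). Thus $J^+(p)\cap J^-(y)=\mu$.

The map $\exp_p$ is injective and nonsingular along the corresponding straight
segment. So there is a neighborhood $N$ of $\mu$ which, for every $p'$ near
$p$, lies in a star-shaped normal neighborhood of $p'$ varying smoothly with
$p'$. Choose a smaller neighborhood $N'$ of $\mu$ with compact closure in $N$.
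In a globally hyperbolic spacetime the causal relation is closed, and causal
diamonds between compact sets are compact. Therefore
\begin{equation}
\label{diamond}
J^+(p')\cap J^-(y')\subset N'
\end{equation}
for $(y',p')$ near $(y,p)$.

Hadamard's transport equations are integrated along the geodesics from $p'$, so
they can be solved on any star-shaped normal neighborhood. Summing the series
with cutoffs, as in \cite{bgp}, Section 2.4, gives on $N$ a kernel
\[
G_1=U\delta_+(\sigma)+V_1\Theta_+(-\sigma).
\]
It is supported in $J^+(p')$, and it satisfies the equation of the Green
function up to an error which is smooth in both points.

Multiply $G_1$ by a cutoff supported in $N$ and equal to 1 on $N'$. The product
differs from $G^+(\cdot,p')$ by the retarded solution for two error terms. One
is smooth and compactly supported, and it contributes a smooth function of
$(y',p')$. The other contains derivatives of the cutoff. It is supported in
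$J^+(p')\setminus N'$, and by \re{diamond} it does not influence $y'$. Thus
$G^+-G_1$ is smooth near $(y,p)$.

By \re{diamond}, every causal curve from $p'$ to $y'$ stays in the normal
neighborhood. By the Gauss lemma, it cannot leave the exponential image of the
closed future cone (\cite{oneill}, Chapter 5). So $y'\notin J^+(p')$ where
$\sigma>0$, and both $G^+$ and $G_1$ vanish there. Their smooth difference can
therefore be absorbed into $V_1$, which gives \re{first}.

\section{Appendix 2.}

This appendix relates $W$ to the flux through a surface surrounding the
particle, which is the definition of radiation used in \cite{parrott}. Suppose
that $F_-$ has finite energy outside a neighborhood of the charge. By
\re{defrad}, so does $F_+$. Let $S\subset\Sigma$ be a compact region with
smooth boundary, containing the path in its interior. Let $\mathcal E_S(t)$ be
the energy which has crossed $\pl S$ between times 0 and $t$.

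The field $F_-$ carries no net flux through a surface enclosing the charge.
Indeed, $E_-\wedge H_-$ is closed away from the charge, and it is exact on a
small sphere about the charge. Moreover $F=F_-$ outside a compact set at each
time. So for $t>T$, conservation of energy gives
\[
\mathcal E_S(t)=\tfrac12\|F_++\Frad(t)\|^2_{\Sigma\setminus S}
-\tfrac12\|F_-\|^2_{\Sigma\setminus S}.
\]

The long-time average of the cross term is zero by the mean ergodic theorem,
since $\Frad$ is orthogonal to the kernel of $\M$. Let $F_\omega$ be the
components of $\Frad$ in the eigenspaces of $\M$ with eigenvalues
$i\omega\ne0$, and let
\[
W_{\rm b}:=\tfrac12\sum_\omega\|F_\omega\|^2
\]
be the energy in these bound modes. By ellipticity and Rellich's theorem, the
operator $P(1+\M)^{-1}$ followed by restriction to $S$ is compact. The RAGE
theorem (\cite{rs}, Theorem XI.115) then shows that the continuous spectrum
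contributes nothing to the long-time average of $\|\Frad\|_S^2$. That average
is therefore $\sum\|F_\omega\|_S^2$. Hence the long-time average of
$\mathcal E_S$ is
\[
W-\tfrac12\sum_\omega\|F_\omega\|_S^2
+\tfrac12\|F_+\|^2_{\Sigma\setminus S}-\tfrac12\|F_-\|^2_{\Sigma\setminus S}.
\]
As $S$ exhausts $\Sigma$, this tends to $W-W_{\rm b}$. When $\M$ has no nonzero
eigenvalue, $W$ is exactly the energy which crosses distant surfaces.

\end{document}
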